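\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{On the Range and the Rate of Small Scale Universality\\
in the Fokker-Planck Description of Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Fokker-Planck equation of the turbulent cascade forgets its large scale statistics. For linear drift and quadratic diffusion with arbitrary dependence on the scale, we prove an explicit necessary and sufficient condition on the coefficients. If it fails in an intermittent cascade, exactly one number is remembered, the probability of a sign. For coefficients with power law asymptotics we obtain the exact exponent of convergence of any two solutions in terms of the first moment in which they differ. For the inertial range coefficients of Renner et al., the convergence suggested by their numerical example does not extend to all large scale distributions.
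\end{abstract}

\section{Introduction}

Turbulent flows are stirred in many different ways, and yet their small scales are expected to look alike. The usual explanation is that information about the forcing is lost in the many steps of the cascade \cite{Frisch}. This can be examined with the probability density function (pdf) $P(v,\lambda)$ of the velocity increment $v$ across a distance $L$. Here $\lambda=\ln(L_0/L)$, and $L_0$ is the integral length.

Friedrich and Peinke \cite{FP} proposed that this pdf obeys a Fokker-Planck equation in $\lambda$. Renner, Reisner, L\"uck, Peinke and Friedrich \cite{source} measured its coefficients in a free jet. They integrated the equation for two initial pdfs up to $\lambda=3$ and saw a roughly exponential decay of the $\chi^2$ distance. From this they inferred that a long cascade forgets every initial pdf.

Two lines of work bear on this inference. Later experiments confirmed the form of the equation, but found that its coefficients depend on the Reynolds number and on the flow \cite{R02,Reinke}. The range of the Markov property is also still debated \cite{Ju}. These studies concern the equation itself and leave open whether its solutions approach one another. On the mathematical side, the equation with purely multiplicative noise was solved in \cite{Donkov}, where the inclusion of scale dependent additive noise is proposed as a further task. For constant coefficients one has a Pearson diffusion with known spectrum \cite{Wong,Avram}, and there are sufficient conditions for exponential ergodicity which also allow jumps \cite{Kevei}. This theory does not cover the measured coefficients, since their terms decay at unrelated rates and no rescaling makes them constant. For inhomogeneous Markov processes the property in question is called merging or weak ergodicity \cite{SZ}. We know of no previous characterization of it for this equation.

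Here we give one. After fixing the equation in Section 2, we construct in Section 3 a series from its coefficients. In Section 4 we show that an intermittent cascade is universal if and only if this series diverges, and we identify everything that is remembered otherwise. In Section 5 we bound the distance of two pdfs in a finite cascade. For power law coefficients we then prove that the bound has the exact exponent for each individual pair.

\section{The cascade equation}

We consider
\begin{equation}\label{FP}
\partial_\lambda P=-\partial_v(D^{(1)}P)+\partial_v^2(D^{(2)}P),\qquad
D^{(1)}=-\gamma v,\quad D^{(2)}=\alpha+\delta v+\beta v^2 .
\end{equation}
The coefficients $\gamma,\alpha,\delta,\beta$ are measurable, locally bounded functions of $\lambda\ge0$, and $D^{(2)}\ge0$ for all $v$. Nothing else is assumed unless stated. (A term in $D^{(1)}$ independent of $v$ can be removed by a shift of $v$.) The fits of \cite{source} are
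\begin{equation}\label{data}
\alpha=0.02\,e^{-\lambda/1.3},\qquad \delta=0.013\,e^{-1.2\lambda},\qquad \beta=0.017 .
\end{equation}
For the slope of the drift they give $\gamma=1/3$ in the inertial range, and $\gamma=0.36\exp\{((\lambda-0.68)/2.1)^3\}$ when the dissipation range is included.

Put $\sigma=\sqrt{2\beta}$, $\rho=\delta/\sigma$ (zero where $\beta=0$) and $\alpha_*=\min_vD^{(2)}=\alpha-\rho^2/2$. By a solution of (\ref{FP}) we mean the pdf of the It\^o process
\begin{equation}\label{Lang}
dv=-\gamma v\,d\lambda+(\sigma v+\rho)\,dW+\sqrt{2\alpha_*}\,dB ,
\end{equation}
where the Brownian motions $W,B$ and the initial value $v_0$ are independent. We use standard facts on continuous martingales as in \cite{RY}. Variation of constants gives
\begin{equation}\label{rep}
v=G\,(v_0+Y+U),\qquad
G(\lambda)=\exp\Big\{-\int_0^\lambda(\gamma+\beta)\,dt+\int_0^\lambda\sigma\,dW\Big\},
\end{equation}
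with $Y=\int_0^\lambda G^{-1}\rho\,(dW-\sigma\,dt)$ and $U=\int_0^\lambda G^{-1}\sqrt{2\alpha_*}\,dB$. The multiplier $G$ has the moments
\begin{equation}\label{zeta}
\av{G^q}=\exp\Big\{-\int_0^\lambda\zeta_q\,dt\Big\},\qquad \zeta_q=(\gamma+\beta)q-\beta q^2 .
\end{equation}

Two solutions are compared by their total variation distance
\[
d(\lambda)=\tfrac12\int|P_1(v,\lambda)-P_2(v,\lambda)|\,dv .
\]
It does not increase with $\lambda$ and does not depend on the unit chosen for $v$ at each scale. We call the cascade \emph{universal} if $d\to0$ for all pairs of initial pdfs.

The measure $\chi^2=\int(P_1-P_2)^2/P_1\,dv$ used in \cite{source} leads to the same notion. On the one hand $\chi^2\ge4d^2$. On the other hand, if $\chi^2(0)<\infty$, the ratio $P_2/P_1$ at scale $\lambda$ is a conditional expectation, given $v(\lambda)$, of the square integrable initial ratio. Its squares are therefore uniformly integrable, and $d\to0$ implies $\chi^2\to0$.

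\section{Strength of the additive noise}

We first remove the drift. With $\Gamma=\int_0^\lambda\gamma\,dt$, the process $x=e^\Gamma v$ is a local martingale with quadratic variation $\int2D(x,\lambda)\,d\lambda$, where
\[
D(x,\lambda)=\alpha e^{2\Gamma}+\delta e^\Gamma x+\beta x^2 .
\]
Since $\sqrt{2D}$ is the length of the vector $(\sigma x+\rho e^\Gamma,\sqrt{2\alpha_*}\,e^\Gamma)$, the triangle inequality yields
\begin{equation}\label{tri}
\big|\sqrt{D(x)}-\sqrt{D(x')}\big|\le\sqrt\beta\,|x-x'|\le\sqrt{D(x)}+\sqrt{D(x')} .
\end{equation}

We call the cascade \emph{intermittent} if $\int_0^\infty\beta\,d\lambda=\infty$. This is assumed for now, and the other case is settled in Section 4. Let $\lambda_j$ be the first scale with $\int_0^{\lambda_j}\beta\,d\lambda=j$. On the overlapping windows $I_j=[\lambda_j,\lambda_{j+2}]$ we define $s_j\ge0$ by
\begin{equation}\label{sj}
s_j^2=\min_x\int_{I_j}D(x,\lambda)\,d\lambda
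=\int_{I_j}\alpha e^{2\Gamma}d\lambda-\frac18\Big(\int_{I_j}\delta e^\Gamma d\lambda\Big)^2 .
\end{equation}
The minimum is attained at $c_j=-\frac14\int_{I_j}\delta e^\Gamma d\lambda$. Thus $s_j$ measures the noise that no fixed value of $x$ can avoid. It may be positive even if $\alpha_*\equiv0$, because the zero of $D$ can move.

For $k=1,2,\dots$ let $N_k\le\infty$ be the number of elements of the set
\[
\big\{\lfloor k\ln j\rfloor:\ j\ge1,\ s_j\ge e^{-j-2\sqrt{kj}}\big\},
\]
and put
\begin{equation}\label{series}
\Sigma=\sum_{k\ge1}N_k\,k^{-1/2}e^{-k} .
\end{equation}
This series compares $s_j$ with the multiplier $g_j=(e^\Gamma G)(\lambda_j)$ of $x$. We claim that, with probability one,
\begin{align}
\limsup_{j\to\infty}s_j/g_j&=\infty &&\text{if }\Sigma=\infty,\label{alt1}\\
s_j/g_j&\le\exp(-j^{1/4})\ \text{ for all large }j &&\text{if }\Sigma<\infty.\label{alt2}
\end{align}
This is a form of the Kolmogorov-Erd\H{o}s test \cite{Erdos}, with covering numbers used in the manner of \cite{Weber,KLM}. It serves only as a tool, but we prove it because the $s_j$ have no regularity.

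By (\ref{rep}), $g_j=\exp(-j-\sqrt2S_j)$, where $S_j$ may be regarded as a standard Brownian motion $S_t$ at integer times. Hence
\[
s_j/g_j=\exp\{\sqrt2(S_j-b_j)\},\qquad b_j=-(j+\ln s_j)/\sqrt2\in(-\infty,\infty].
\]
Let $k_j\le\infty$ be the least integer $k\ge1$ with $b_j\le\sqrt{2kj}$. The indices entering $N_k$ are those with $k_j\le k$. We write $\bar\Phi$ for the standard Gaussian tail and $C$ for constants that may change from line to line.

Suppose that $\Sigma<\infty$. All $N_k$ are then finite, so $k_j\to\infty$. For $k\ge3$ and each of the $N_k$ counted integers $i$, consider the event that $S_t\ge\sqrt{2(k-2)t}$ somewhere in $[e^{i/k},e^{(i+1)/k}]$. By reflection its probability is at most
\[
2\bar\Phi\big(\sqrt{2(k-2)e^{-1/k}}\big)\le Ck^{-1/2}e^{-k},
\]
so only finitely many of these events occur. For large $j$ with $k_j\le\ln j$ this gives
\[
b_j-S_j\ge\sqrt{2j}\,\big(\sqrt{k_j-1}-\sqrt{k_j-2}\big)\ge\sqrt{j/(2\ln j)}\ge j^{1/4}.
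\]
If $k_j>\ln j$, then $b_j>\sqrt{2j(\ln j-1)}$, and the law of the iterated logarithm gives the same conclusion. This proves (\ref{alt2}).

Suppose that $\Sigma=\infty$. By the Hewitt-Savage law, $\limsup(S_j-b_j)$ is almost surely constant. It cannot be finite, since it is the sum of $S_1$ and a variable independent of $S_1$. So it suffices to show that, with positive probability, infinitely many of the events $E_j=\{S_j\ge\sqrt{2k_jj}\}$ occur. Their probabilities $p_j$ are comparable to $k_j^{-1/2}e^{-k_j}$. If some $N_k$ is infinite, then $\limsup p_j>0$ and we are done.

Otherwise we go through the indices with finite $k_j$ in order of nondecreasing $k_j$. We keep $j$ unless $|\ln(j/m)|<1/k_m$ for an index $m$ already kept. Every $j$ with $k_j\le k$ then lies in such a neighbourhood of a kept $m$ with $k_m\le k$, and that neighbourhood contributes at most $4k/k_m$ to $N_k$. Summation over $k$ shows that $\sum p_m=\infty$ for the kept indices.

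Let $V_i$ be the number of events $E_j$ that occur among the kept $j$ with $\lfloor\ln j\rfloor=i$. Fix $m$ in this group and put $k=k_m$. We sum the probabilities of $E_m\cap E_j$ over the $j$ of the group with $k_j\ge k$. At most $l+1$ of them have $k_j=l$, so those with $k_j\ge2k$ contribute at most $\sum_{l\ge2k}(l+1)e^{-l}\le Cp_m$. The others are spaced by at least $1/(2k)$ in $\ln j$. With $u=|\ln(j/m)|\le1$, the variables $S_m/\sqrt m$ and $S_j/\sqrt j$ have correlation $e^{-u/2}$. By considering their sum we get
\[
\Pr(E_m\cap E_j)\le\bar\Phi\Big(\sqrt{4k/(1+e^{-u/2})}\Big)
\le p_m\,e^{-k\tanh(u/4)}\le p_m\,e^{-ku/5},
\]
because $e^{y^2/2}\bar\Phi(y)$ decreases. These terms also add up to at most $Cp_m$. Hence $\av{V_i^2}\le C\av{V_i}$.

Finally, $V_i$ depends only on the stationary Ornstein-Uhlenbeck process $e^{-\tau/2}S_{e^\tau}$ on $[i,i+1]$. This Markov process has spectral gap $1/2$, so for $i\ne i'$ the correlation of $V_i$ and $V_{i'}$ is at most $e^{-(|i-i'|-1)/2}$. The variance of a partial sum of the $V_i$ is thus at most $C$ times its mean. The means diverge, and Chebyshev's inequality gives $\sum V_i=\infty$ almost surely. This proves (\ref{alt1}).

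\section{Universality}

We can now state the first main result.

\medskip\noindent
\emph{An intermittent cascade is universal if and only if $\Sigma=\infty$. If $\Sigma<\infty$, there is a probability distribution function $h$, determined by the coefficients, such that for all initial pdfs}
\begin{equation}\label{memory}
\lim_{\lambda\to\infty}d(\lambda)=\Big|\int h(v)\,[P_1(v,0)-P_2(v,0)]\,dv\Big| .
\end{equation}
\emph{A cascade that is not intermittent is universal if and only if $\int_0^\infty\alpha e^{2\Gamma}d\lambda=\infty$.}
\medskip

The proof uses coupling \cite{Lindvall}. If two trajectories are given the same noise once they have met, then $d(\lambda)$ is at most the probability that they have not met by $\lambda$.

Let $\Sigma=\infty$ and $0<\epsilon<1/2$. We start two trajectories $x,x'$ with the same noise, so that $x-x'=(v_0-v_0')g_j$ at $\lambda_j$. By (\ref{alt1}) there is almost surely a first $j$ with $s_j>0$ and $|x-x'|\le\epsilon^3s_j$. From this stopping time on we use independent noises until the trajectories meet. Let $Q$ be the quadratic variation of $x$ over $I_j$. By (\ref{sj}), (\ref{tri}) and Minkowski's inequality,
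\[
s_j\le\Big(\int_{I_j}D(x(\lambda_j),\lambda)\,d\lambda\Big)^{1/2}
\le\sqrt{Q/2}+\sqrt2\,\sup_{I_j}|x-x(\lambda_j)| .
\]
So $Q\le\epsilon^2s_j^2$ requires $x$ to move by $s_j/3$ before its quadratic variation exceeds $\epsilon^2s_j^2$. By Doob's inequality this has conditional probability at most $9\epsilon^2$.

The difference $x-x'$ is a Brownian motion run on a clock that advances by at least $Q$ over $I_j$. A Brownian motion started within $\epsilon^3s_j$ of zero avoids zero for a time $\epsilon^2s_j^2$ with probability at most $\epsilon^2$. Altogether $\lim d\le10\epsilon^2$. Since $\epsilon$ is arbitrary, the cascade is universal.

Now let $\Sigma<\infty$. For given noise, $x(\lambda_j)$ is an affine function of $v_0$ with slope $g_j$. We write it as
\begin{equation}\label{Zj}
x(\lambda_j)-c_j=g_j\,(v_0-Z_j),
\end{equation}
where $Z_j$ depends only on the noise. Such inverse images are familiar from stationary affine recursions \cite{Vervaat}. We show that the $Z_j$ converge.

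Let $\tilde x_j$ be the value at $\lambda_{j+1}$ of the trajectory through $c_j$ at $\lambda_j$. Then $\tilde x_j-c_{j+1}=g_{j+1}(Z_j-Z_{j+1})$. This trajectory has constant mean $c_j$, and its variance $m$ obeys $m'=2D(c_j,\lambda)+2\beta m$. Hence $\av{(\tilde x_j-c_j)^2}\le2e^2s_j^2$. The second inequality in (\ref{tri}), taken in $L^2(I_j\cap I_{j+1})$, gives $|c_{j+1}-c_j|\le s_j+s_{j+1}$. By the Borel-Cantelli lemma, $|\tilde x_j-c_j|\le js_j$ and $g_j/g_{j+1}\le j$ for all large $j$. For these $j$,
\[
|Z_{j+1}-Z_j|\le j(j+1)\,s_j/g_j+s_{j+1}/g_{j+1},
\]
which is summable by (\ref{alt2}). Thus $Z_j$ has a finite limit $Z$ almost surely, and we put $h(v)=\Pr(Z\le v)$.

Since $v_0$ has a density and is independent of $Z$, we have $v_0\ne Z$ almost surely. The sign of (\ref{Zj}) is therefore eventually that of $v_0-Z$. In particular
\begin{equation}\label{sign}
\Pr\{x(\lambda_j)>c_j\}\longrightarrow\int h(v)P(v,0)\,dv ,
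\end{equation}
so $\lim d$ is at least the right hand side of (\ref{memory}).

For the opposite inequality fix $j$. We couple the initial values and the noises up to $\lambda_j$ so that the events $x(\lambda_j)>c_j$ and $x'(\lambda_j)>c_j$ are nested. Afterwards we use independent noises. By (\ref{sign}), the probability that the two final signs differ is at most the right hand side of (\ref{memory}) plus a term that vanishes as $j\to\infty$. Suppose that the final signs agree. Then, as $i\to\infty$,
\[
\frac{x(\lambda_i)-c_i}{x'(\lambda_i)-c_i}=\frac{g_i}{g_i'}\cdot\frac{v_0-Z_i}{v_0'-Z_i'} ,
\]
and the last factor has a positive limit. For $i\ge j$, $\ln(g_i/g_i')$ is a symmetric Gaussian random walk. The ratio is therefore infinitely often above one and infinitely often below one, while its denominator eventually keeps its sign. By continuity the trajectories meet after $\lambda_j$. Joining them at the first such meeting and letting $j\to\infty$ proves (\ref{memory}). As $h$ rises from $0$ to $1$, the cascade is not universal.

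It remains to treat $\int_0^\infty\beta\,d\lambda<\infty$. Suppose that $\int_0^\infty\alpha e^{2\Gamma}d\lambda=\infty$. On the event that its total quadratic variation $Q$ is finite, $x$ is bounded. But then (\ref{tri}) gives
\[
\Big(\int_0^\infty\alpha e^{2\Gamma}d\lambda\Big)^{1/2}\le\sqrt{Q/2}+\Big(\int_0^\infty\beta\,d\lambda\Big)^{1/2}\sup|x|<\infty .
\]
So $Q=\infty$ almost surely, and independent trajectories meet. If instead the integral is finite, then $\frac{d}{d\lambda}\av{x^2}\le4\alpha e^{2\Gamma}+4\beta\av{x^2}$ keeps a finite $\av{x^2}$ bounded. The mean of $x$ is conserved, and $(\av x_1-\av x_2)^2\le2d\,(\av{x^2}_1+\av{x^2}_2)$. Solutions with finite variances and different means thus stay apart. This completes the proof.

We add some comments. By (\ref{memory}), a nonuniversal intermittent cascade remembers the single number $\int hP(v,0)\,dv$ and nothing else. If $\alpha_*\ge\alpha/2$, as in (\ref{data}), the Cauchy-Schwarz inequality gives $|c_j|\le s_j$, so $c_j/g_j\to0$. The remembered number is then simply the limiting probability that the increment $v(\lambda_j)$ is positive.

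Matching finitely many moments at $L_0$ does not remove this memory. Indeed, $h$ is not a polynomial. For every $n$ there is therefore a smooth function of compact support that is orthogonal to $1,v,\dots,v^n$ but not to $h$, and a small multiple of it can be added to a Gaussian pdf.

The test is easy to evaluate for \emph{power law coefficients}. By this we mean that $\gamma$ and $\beta$ are bounded and that, for some $a$ and every $\epsilon>0$,
\begin{equation}\label{H}
\begin{gathered}
\frac1\lambda\int_0^\lambda\gamma\,dt\to\bar\gamma,\qquad
\frac1\lambda\int_0^\lambda\beta\,dt\to\bar\beta>0,\\
C_\epsilon^{-1}e^{-(2a+\epsilon)\lambda}\le\alpha_*\le\alpha\le C_\epsilon e^{-(2a-\epsilon)\lambda}.
\end{gathered}
\end{equation}
Since $s_j^2$ lies between the integrals of $\alpha_*e^{2\Gamma}$ and $\alpha e^{2\Gamma}$ over $I_j$, we have $j+\ln s_j=\kappa j/\bar\beta+o(j)$ with
\begin{equation}\label{kappa}
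\kappa=\bar\gamma+\bar\beta-a .
\end{equation}
For $\kappa>0$ we get $N_1=\infty$, and the cascade is universal. For $\kappa<0$ we get $N_k\le Ck$, and it is not.

At $\kappa=0$ both cases occur. Take constant $\gamma$ and $\beta$, $\delta=0$, and $\alpha=\exp\{-2(\gamma+\beta)\lambda-2\theta\sqrt{\lambda\ln\ln\lambda}\}$ for large $\lambda$, with $\theta>0$. Then $b_j^2/(2j)=(\theta^2/4\beta)\ln\ln j+o(1)$, so $N_k$ is comparable to $k\exp(4\beta k/\theta^2)$. Universality holds exactly for $\theta^2\le4\beta$.

For the fits (\ref{data}) we have $a=1/2.6$, and the threshold for a constant slope is $\gamma=a-\beta\approx0.368$. With the inertial range value $\gamma=1/3$, \emph{the equation of \cite{source} is not universal, however long the inertial range is made.} With the unbounded fit for $\gamma$ we have $N_1=\infty$, so it is universal, but this is due to the growth of $\gamma$ towards the dissipation range. That fit crosses the threshold at $\lambda\approx1.3$, so the measurement itself lies close to the borderline. The later fits of \cite{R02} have $\alpha,\delta\propto L$ and $\gamma\ge2/3$. Continued with $\beta$ tending to a positive constant, they give $\kappa>1/6$ and are universal.

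\section{Rate of convergence}

Real cascades are finite, so the speed of convergence matters. Let the two initial pdfs have finite moments of all orders. Let $\Delta$ be their difference, and suppose that $n\ge1$ is the first order with $\Delta_n=\int v^n\Delta\,dv\ne0$. In the example of \cite{source} the low moments were matched.

We begin with a bound for arbitrary coefficients. Given $W$, the variables $G$ and $Y$ in (\ref{rep}) are fixed, and $U$ has the centred Gaussian law $\phi_A$ of variance $A=\int_0^\lambda2\alpha_*G^{-2}dt$. Hence $d\le\frac12\av{\|\Delta*\phi_A\|_1}$. For $A>0$ the usual smoothing argument by Taylor's formula gives
\begin{equation}\label{taylor}
\Delta*\phi_A(z)=\int dv\,\Delta(v)\frac{(-v)^n}{(n-1)!}\int_0^1du\,(1-u)^{n-1}\phi_A^{(n)}(z-uv).
\end{equation}
The norm of the Hermite polynomials shows that $\|\phi_A^{(n)}\|_1\le\sqrt{n!}\,A^{-n/2}$. With $\ell^n=\int|v|^n|\Delta|\,dv/(2\sqrt{n!})$ we obtain, for $0<q\le n$,
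\[
d\le\av{\min\{1,(\ell^2/A)^{n/2}\}}\le\ell^q\av{A^{-q/2}} .
\]
Let $K=\int_0^\lambda2\alpha_*\av{G^q}^{-2/q}dt$, which we may take to be positive. Then $A/K$ is an average over $t$, with deterministic weights, of $(G^q/\av{G^q})^{-2/q}$. Jensen's inequality gives $\av{(A/K)^{-q/2}}\le1$. At every scale we thus have
\begin{equation}\label{finite}
d(\lambda)\le\inf_{0<q\le n}\ \ell^q\Big[\int_0^\lambda2\alpha_*(t)\exp\Big\{\frac2q\int_0^t\zeta_q\,dt'\Big\}dt\Big]^{-q/2}.
\end{equation}

Our second main result is that the exponent in this bound is exact.

\medskip\noindent
\emph{Assume (\ref{H}), and put $\psi(q)=\kappa q-\bar\beta q^2$. For every pair of initial pdfs as above,}
\begin{equation}\label{rate}
\lim_{\lambda\to\infty}\frac{-\ln d(\lambda)}{\lambda}=R_n=\max_{0\le q\le n}\psi(q)=
\begin{cases}
0,&\kappa\le0,\\
\kappa^2/4\bar\beta,&0\le\kappa\le2n\bar\beta,\\
n\kappa-n^2\bar\beta,&\kappa\ge2n\bar\beta .
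\end{cases}
\end{equation}
\medskip

For constant coefficients the last two expressions are the edge of the continuous spectrum and the eigenvalues of \cite{Wong,Avram}. A similar maximum, with $n=1$, governs the survival of branching processes in a random environment \cite{GKV}. The difficulty here is to exclude, without a spectral expansion, that cancellations make some pair converge faster.

We take $\lambda\ge1$ and write $f\lesssim g$ if $f\le C_\epsilon e^{\epsilon\lambda}g$ for every $\epsilon>0$. Consider the weighted distances
\[
T_p(\lambda)=\int(1+e^{a\lambda}|v|)^p\,|P_1-P_2|\,dv,\qquad T_0=2d .
\]
We first show that
\begin{equation}\label{Tp}
T_p\lesssim e^{-\psi(q)\lambda}\quad(0\le p\le q\le n),\qquad
T_p\lesssim e^{-\min\{\psi(n),\psi(p)\}\lambda}\quad(p>n).
\end{equation}
For $p\ge0$ we have $\int(1+|z|)^p|\Delta*\phi_A|\,dz\le C(1+A)^{(p-n)/2}$. This follows from (\ref{taylor}) if $A\ge1$, and from the finiteness of the moments if $A\le1$. With $H_t=e^{at}G(t)$, conditioning on $W$ gives
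\[
T_p\le C\big\langle\big(1+H_\lambda|Y|+H_\lambda\sqrt{1+A}\big)^p(1+A)^{-n/2}\big\rangle .
\]

Let $M$ be the maximum of $1/H_t$ over the grid $t=0,1,\dots,\lfloor\lambda\rfloor,\lambda$. Then $M\ge1$ and $MH_\lambda\ge1$. There is a random variable $\xi\ge1$, with $\av{\xi^r}\lesssim1$ for every finite $r$, such that
\begin{equation}\label{xi}
|Y|+\sqrt{1+A}\le\xi M,\qquad M\le\xi\sqrt A .
\end{equation}
To see this, take a grid point $t$ and $t'\in[0,\lambda]$ with $|t'-t|\le1$. The suprema over $t'$ of $(G(t)/G(t'))^{\pm1}$ have all moments bounded uniformly in $t$, because $\gamma$ and $\beta$ are bounded. By (\ref{H}) and $\rho^2\le2\alpha$, the numbers $e^{at}|\rho(t')|$ and $(e^{2at}\alpha_*(t'))^{\pm1}$ are $\lesssim1$, uniformly. By the Burkholder-Davis-Gundy inequality, the contribution to $Y$ of the grid interval starting at $t$ is then $1/H_t$ times a variable whose moments are all $\lesssim1$. The same holds directly for the square root of its contribution to $A$. Conversely, a unit interval containing $t$ bounds $\sqrt A$ from below by $1/H_t$ divided by such a variable. Adding these $O(\lambda)$ variables and $1$ gives $\xi$.

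It follows that $T_p\le C\av{\xi^{p+n}H_\lambda^pM^{p-n}}$. For $p\le q\le n$ we use $M^{p-n}\le M^{p-q}\le H_\lambda^{q-p}$. For $p>n$ we use
\[
H_\lambda^pM^{p-n}\le\sum_tH_t^n\,(H_\lambda/H_t)^p,
\]
where $t$ runs over the grid and the two factors are independent. By (\ref{zeta}) and (\ref{H}), $\av{(H_{t'}/H_t)^q}\lesssim e^{-\psi(q)(t'-t)}$ for each $q$, uniformly for $t\le t'\le\lambda$. We separate $\xi$ by H\"older's inequality, with an exponent $r>1$ on the powers of $H$. This replaces $\psi(q)$ by $\psi(rq)/r$, and $r\downarrow1$ gives (\ref{Tp}). In particular $d\lesssim e^{-R_n\lambda}$.

For the lower bound we use structure functions of complex order, shifted off the real axis. Put $\omega=e^{-a\lambda}$, $w=v+i\omega$ and
\[
F(q,\lambda)=\exp\Big\{\int_0^\lambda\zeta_q\,dt\Big\}\int w^q\,(P_1-P_2)\,dv ,
\]
with the principal branch of $w^q$. This is an entire function of $q$. By (\ref{rep}), $w^n$ is a polynomial in $v_0$ with leading coefficient $G^n$. Since the lower moments of $\Delta$ vanish,
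\begin{equation}\label{Fn}
F(n,\lambda)=\Delta_n\ne0\qquad\text{for all }\lambda .
\end{equation}
Differentiation gives
\begin{multline*}
\big(\partial_\lambda+D^{(1)}\partial_v+D^{(2)}\partial_v^2+\zeta_q\big)w^q\\
=iq\omega(\gamma-a)w^{q-1}+q(q-1)\big[\alpha+\delta v+\beta(v^2-w^2)\big]w^{q-2}.
\end{multline*}
Here $\alpha\lesssim\omega^2$, $|\delta|\le2\sqrt{\alpha\beta}\lesssim\omega$, $|v^2-w^2|\le2\omega|w|$ and $\omega\le|w|$. The right hand side is therefore $\lesssim\omega|w|^{\mathrm{Re}\,q-1}$ in modulus. It\^o's formula yields, locally uniformly in $q$,
\begin{equation}\label{dF}
|\partial_\lambda F(q,\lambda)|\lesssim e^{\lambda\,\mathrm{Re}\,\psi(q)}\,T_p(\lambda),\qquad p\ge\max\{0,\mathrm{Re}\,q-1\}.
\end{equation}

Suppose that $F(q,\lambda)$ has a nonzero limit for some real $q\in(0,n]$. Since $|w|\le\omega(1+e^{a\lambda}|v|)$, we then have $T_q\gtrsim e^{-\psi(q)\lambda}$. For $p>q$, H\"older's inequality reads $T_q\le T_0^{1-q/p}T_p^{q/p}$. Together with (\ref{Tp}) it gives
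\begin{equation}\label{interp}
\limsup_{\lambda\to\infty}\frac{-\ln d}{\lambda}\le\psi(q)+q\,\frac{\psi(q)-\tilde\psi(p)}{p-q},
\end{equation}
where $\tilde\psi(p)=\psi(p)$ for $p\le n$ and $\tilde\psi(p)=\min\{\psi(n),\psi(p)\}$ for $p>n$.

Let $q_*$ be the point where $\psi$ is largest on $[0,n]$. If $q_*=n$, then $\psi'(n)\ge0$. By (\ref{Fn}) we may take $q=n$, and for $p\downarrow n$ the bound (\ref{interp}) tends to $\psi(n)=R_n$.

If $q_*<n$, then $\psi$ decreases strictly beyond $q_*$. For $q_0\in(q_*,n]$ choose $p$ with $\max\{q_*,q_0-1\}<p<q_0$. Then $T_p\lesssim e^{-\psi(p)\lambda}$ and $\psi(p)>\psi(q_0)$. By (\ref{dF}), $F(q,\lambda)$ converges uniformly on a complex disc around $q_0$. Its limit is thus analytic on a connected neighbourhood of $(q_*,n]$. By (\ref{Fn}) this limit is not identically zero, so its zeros are isolated. We may therefore use (\ref{interp}) for values of $q$ arbitrarily close to $q_*$. Letting first $p\downarrow q$ and then $q\downarrow q_*$ gives the bound $\psi(q_*)-q_*\psi'(q_*)$. This equals $R_n$, since $q_*=0$ or $\psi'(q_*)=0$. The proof of (\ref{rate}) is complete.

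The result extends to cascades with nonvanishing higher Kramers-Moyal coefficients. Let $v$ in addition be multiplied by factors $m$ at independent Poisson events, with a finite intensity measure $\nu(dm)$ of compact support in $(0,\infty)$. This includes the log-Poisson form of the She-Leveque model \cite{Nickelsen}. The factors are absorbed in $G$, we condition on them together with $W$, and $\zeta_q$ and $\psi(q)$ gain the term $\int(1-m^q)\,\nu(dm)$. The moment bounds behind (\ref{xi}) remain valid. The only new term in the derivation of (\ref{dF}) is
\[
\int m^q\big[(v+i\omega/m)^q-w^q\big]\,\nu(dm)=O\big(\omega|w|^{\mathrm{Re}\,q-1}\big).
\]
The proof used only that $\psi$ is analytic and strictly concave. So (\ref{finite}) and the exponent $R_n=\max_{0\le q\le n}\psi(q)$ hold again, even for $\bar\beta=0$ if some factors differ from one.

Returning to (\ref{FP}), we note that log-normal scaling limits the speed of convergence. Given $W$ and $v_0$, the increment is Gaussian with variance $G^2A$, and $G\sqrt A\ge e^{-a\lambda}/\xi$ by (\ref{xi}). Hence $\av{|v|^p}\gtrsim e^{-ap\lambda}$ for $p>0$. If this structure function scales with the log-normal exponent $(\bar\gamma+\bar\beta)p-\bar\beta p^2$, then $\kappa\le\bar\beta p$, and (\ref{rate}) gives
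\begin{equation}\label{trade}
R_n\le\bar\beta p^2/4\qquad\text{for all }n .
\end{equation}
For $p=3$ and $\bar\beta=0.017$ this is less than $0.0383$. At this asymptotic rate, reducing $d$ by a factor of ten takes more than $26$ decades in $L$.

\section{Conclusion}

Within the Fokker-Planck description with linear drift and quadratic diffusion, universality with respect to the large scale pdf can be decided from the coefficients alone. An intermittent cascade forgets everything if the series (\ref{series}) diverges. Otherwise it forgets everything but the probability of a sign. For power law coefficients the threshold is $\bar\gamma+\bar\beta=a$, and the distance of two pdfs is $(L/L_0)^{R_n+o(1)}$ with $R_n$ given by (\ref{rate}). For the inertial range coefficients of \cite{source} all $R_n$ vanish, so an exponential decay of $\chi^2$ can only be a transient in that model.

These are statements about the cascade equation. We have not derived it from the Navier-Stokes equations, and the asymptotic results require the measured coefficients to be continued beyond the measured scales. Only the bound (\ref{finite}) is free of such a continuation. The next question is experimental: to measure $\kappa$ with error bars, and to see whether its sign depends on the flow and on the Reynolds number.

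\end{document}
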